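\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\dx}{\partial_x}
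\newcommand{\dt}{\partial_t}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gibbs dynamics for the extended SBO system]{Invariant Gibbs dynamics and a phase transition for the extended Schr\"odinger-Benjamin-Ono system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 35Q35, 35A02, 60H30}
\keywords{Schr\"odinger-Benjamin-Ono system, Gibbs measure, phase transition, gauge transform, uniqueness}

\begin{abstract}
We consider the extended Schr\"odinger-Benjamin-Ono system (eSBO) on the circle. We show that its Gibbs measure, with cutoffs in the mass and the renormalised momentum, is finite exactly when the mass cutoff is strictly below an explicit critical value. Throughout this range, almost every initial datum generates a unique global solution, and the flow preserves the measure. These solutions are rougher than $H^{\frac12}\times L^2$, the endpoint of the known theory on the line, and the resonant case is included. The main ingredient is a deterministic log-Lipschitz estimate for differences of solutions in $L^2\times H^{-\frac12}$, whose proof does not use complete integrability. It also yields unconditional global well-posedness in the energy space below the critical mass.
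\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the extended Schr\"odinger-Benjamin-Ono system (eSBO) on $\T=\R/2\pi\mathbb Z$:
\begin{equation}
\left\{
\begin{aligned}
& i\dt u+\dx^2u=uv+\beta|u|^2u,\\
& \dt v-\nu\mathcal H\dx^2v=\dx(|u|^2-\rho v^2).
\end{aligned}
\right.\label{SBO}
\end{equation}
Here $u$ is complex-valued, $v$ is real-valued with mean zero, $\nu>0$, $\beta,\rho\in\R$, and $\mathcal H$ is the Fourier multiplier with symbol $-i\operatorname{sgn}n$. The system describes a short wave $u$ interacting with a long wave $v$. When $\beta=\rho=0$ it is the Schr\"odinger-Benjamin-Ono system (SBO) of Funakoshi-Oikawa \cite{FO}, and when $u=0$ it is the Benjamin-Ono equation (BO). Smooth solutions conserve the mass, the momentum and the energy:
\begin{align*}
E_1(u)&=\int|u|^2,\qquad E_2(u,v)=\Im\int u\,\cj{\dx u}+\frac12\int v^2,\\
H(u,v)&=\int|\dx u|^2+\frac\nu2\int(|\dx|^{\frac12}v)^2-V(u,v),\qquad
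V(u,v):=\int\Big(\frac\rho3v^3-v|u|^2-\frac\beta2|u|^4\Big).
\end{align*}
The natural scale of spaces is $H^{s+\frac12}\times H^s$, and $s=\frac12$ is the energy space.

Let us recall what is known. For $\rho\ne0$ the system is quasilinear. On the line, Linares-Mendez-Pilod \cite{LMP} proved local well-posedness for $s>\frac54$. Dai-Forlano \cite{DF} reached $s\ge0$, and obtained global solutions in the energy space when the mass is small. Both papers focus on $\nu=1$. It is pointed out in \cite{DF} that $s=0$ appears to be the limit of the method, and that the theory of BO in $H^s$ for $s<0$ \cite{GKT,KLV} rests on complete integrability, which is not known for \eqref{SBO}.

On the circle there is a further obstacle. The bilinear smoothing estimate that controls the coupling terms in \cite{DF} is not available, and for $\nu=1$ the zero mode of $u$ resonates with arbitrarily high frequencies. For SBO with $\nu\ne1$, Angulo-Matheus-Pilod \cite{AMP} proved local well-posedness for $s\ge0$, and Oh \cite{Oh} constructed the Gibbs measure and proved its invariance. For $\nu=1$, Oh showed that the solution map of SBO cannot be $C^2$ at any regularity. We are not aware of a well-posedness result for \eqref{SBO} on the circle when $\rho\neq0$ or when $\nu=1$. For BO, the Gibbs measure was constructed by Tzvetkov \cite{Tz} and shown to be invariant by Deng \cite{Deng}.

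We construct the Gibbs dynamics of \eqref{SBO} for all values of the parameters for which the Gibbs measure exists, and we determine these values. Let $H_0^s$ be the space of real mean-zero elements of $H^s(\T)$, and set $\XX=H^{\frac38}\times H_0^{-\frac18}$. Write $H+E_1=H_0-V$, where
\[
H_0(u,v)=\|u\|_{L^2}^2+\|\dx u\|_{L^2}^2+\tfrac\nu2\||\dx|^{\frac12}v\|_{L^2}^2 .
\]
The Gaussian measure $\mu_0$ with formal density $e^{-H_0}$ is the law on $\XX$ of
\begin{equation}
u=\sum_{n\in\mathbb Z}\frac{\xi_n}{\sqrt{2\pi}\jb n}e^{inx},\qquad
v=\sum_{n\ne0}\frac{\zeta_n}{\sqrt{2\pi\nu|n|}}e^{inx},\label{gauss}
\end{equation}
where $\jb n=(1+n^2)^{\frac12}$, $\zeta_{-n}=\cj{\zeta_n}$, and $(\xi_n)_{n\in\mathbb Z}$, $(\zeta_n)_{n\ge1}$ are independent standard complex Gaussians. Almost surely, $(u,v)$ belongs to $H^{s+\frac12}\times H^s$ for every $s<0$, but $u\notin H^{\frac12}$ and $v\notin L^2$. Let $\pi_N$ be the projection onto the frequencies $|n|\le N$. The functions
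\[
V_N=V\circ\pi_N,\qquad \wt E_{2,N}=E_2\circ\pi_N-\frac1\nu\sum_{n=1}^N\frac1n
\]
converge in $L^p(\mu_0)$, $p<\infty$, to limits that we call $V$ and $\wt E_2$; see Section~\ref{SEC:gaussian}. For $m,L>0$, the Gibbs measure is
\begin{equation}
d\mu=\mathcal Z_{m,L}^{-1}\mathbf 1_{\{E_1\le m,\ |\wt E_2|\le L\}}e^Vd\mu_0,\qquad
\mathcal Z_{m,L}=\int\mathbf 1_{\{E_1\le m,\ |\wt E_2|\le L\}}e^Vd\mu_0 .\label{gibbs}
\end{equation}
In contrast with BO, the $L^2$-norm of $v$ is not conserved, so the cubic term must be controlled through the indefinite quantity $E_2$. This causes a phase transition at the mass
\[
m_*=\frac{2\pi\nu}{\rho^2}\qquad(m_*=\infty\text{ if }\rho=0).
\]

\begin{theorem}\label{THM:measure}
Let $\nu>0$, $\beta,\rho\in\R$ and $0<m,L<\infty$. If $m<m_*$, then $0<\mathcal Z_{m,L}<\infty$. If $m\ge m_*$, then $\mathcal Z_{m,L}=\infty$.
\end{theorem}

A threshold in the mass also occurs for the focusing quintic Schr\"odinger equation \cite{LRS,Bo94,OSoT}. There the measure is finite at the critical mass \cite{OSoT}. Here it is infinite, because of the renormalisation of the momentum.

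We work with \emph{admissible} solutions; see Definition~\ref{DEF:adm}. These are distributional solutions for which certain norms of $u$, of $v$, and of three explicit polynomials in $v$ are integrable in time. The class is deterministic, and its definition involves neither a gauge transform nor a Fourier restriction norm. Our main result is the following.

\begin{theorem}\label{THM:main}
Let $\nu>0$ and $\beta,\rho\in\R$. There is a Borel set $\Sigma\subset\XX$, containing $\mu_0$-almost every datum of mass less than $m_*$, such that the following hold for every Gibbs measure $\mu$ with $m<m_*$.
\begin{itemize}
\item[(i)] Every $z\in\Sigma$ is the initial datum of a unique global admissible solution $t\mapsto\Phi_t(z)$ of \eqref{SBO}, which belongs to $C(\R;\XX)$. The maps $\Phi_t:\Sigma\to\Sigma$ are Borel and form a group.
\item[(ii)] The measure $\mu$ is invariant: $(\Phi_t)_*\mu=\mu$ for all $t\in\R$.
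\item[(iii)] The solutions of the Galerkin system \eqref{galerkin} with data $\pi_Nz$ converge to $\Phi_t(z)$ in $C([-T,T];\XX)$, in $\mu$-probability, for every $T>0$.
\end{itemize}
\end{theorem}

Stationary weak solutions can be obtained by compactness, as in \cite{AC,BTT,LOZ}. The difficulty is their uniqueness. It follows from the next theorem, which has no restriction on the mass.

\begin{theorem}\label{THM:unique}
Let $\nu>0$ and $\beta,\rho\in\R$. Let $(u,v)$ and $(u',v')$ be admissible solutions of \eqref{SBO} on $[0,T]$, and set
\begin{equation}
D(t)=\|u(t)-u'(t)\|_{L^2}+\|v(t)-v'(t)\|_{H^{-\frac12}}.\label{D}
\end{equation}
There are $C,\theta>0$, depending only on $T,\nu,\beta,\rho$ and the norms \eqref{admnorm} of the two solutions, such that $D(t)\le CD(t_0)^\theta$ for all $t,t_0\in[0,T]$.
\end{theorem}

Solutions of bounded energy norm are always admissible. We therefore also obtain a periodic counterpart of the global result of \cite{DF}, with unconditional uniqueness and with $m_*$ in place of a small constant.

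\begin{theorem}\label{THM:energy}
Let $\nu>0$ and $\beta,\rho\in\R$. Distributional solutions of \eqref{SBO} in $L^\infty([0,T];H^1\times H_0^{\frac12})$ are determined by their initial data. The system is globally well-posed in $\{(u,v)\in H^1\times H^{\frac12}_0:E_1(u)<m_*\}$, and these solutions are bounded in $H^1\times H^{\frac12}$ uniformly in time.
\end{theorem}

Let us describe the proof of Theorem~\ref{THM:unique}. The low$\times$high interactions in $\dx(v^2)$ are removed by a variant of Tao's gauge transform \cite{Tao,Mol}. We use $\psi=\P_+(e^{-i\frac\rho\nu\dx^{-1}v}\P_+v)$, for which the BO nonlinearity becomes cubic. The coupling terms lose half a derivative, and their resonant part cannot be removed by a normal form. However, this part cancels exactly in the $L^2\times\dot H^{-\frac12}$ energy of a difference; see \eqref{cancel}. This dictates the choice of the distance \eqref{D}.

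In such a weak norm, the cubic high$\times$high$\to$low interactions lose up to half a derivative. A normal form recovers this loss, but if it is applied in the usual way the same loss reappears in the quintic terms. We therefore transform the difference, and we do so implicitly, writing $\psi-\psi'=Z+\bT Z$ with a smoothing operator $\bT$. The remainder is then the cubic term evaluated at the smoother function $\bT Z$, and it is controlled by the a priori information on $v^2$. The resulting differential inequality loses one logarithm, which still gives uniqueness as in Yudovich's argument \cite{Yu}. Since the estimate is applied only to exact solutions, we never have to gauge the Galerkin system.

Several ingredients have antecedents. For BO, differences were estimated in $H^{-\frac12}$ in \cite{MV,IT}, and the gauge transform was combined with normal forms in \cite{IT,Ki}. Modified energies for eSBO were used in \cite{LMP}. Logarithmic bounds supplied by an invariant measure were used in a Gronwall argument by Bourgain \cite{Bo00}. The passage from uniqueness to convergence in probability follows Gy\"ongy-Krylov \cite{GyK}. In Theorem~\ref{THM:measure}, the upper bound is in the spirit of the variational method of \cite{BG}. The lower bound uses an idea found in \cite{OSeT}: suppressing the low frequencies of the Gaussian field makes a Wick square very negative.

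\begin{remark}
We do not decide whether solutions of mass at least $m_*$ are global. Also, Theorem~\ref{THM:main} is an almost sure statement, and we do not claim well-posedness for all data in $H^{s+\frac12}\times H^s$ for any $s<0$.
\end{remark}

Section~\ref{SEC:prelim} defines admissible solutions and collects product estimates. Section~\ref{SEC:gauge} derives the gauged equation for rough solutions, and Section~\ref{SEC:multi} contains the multilinear estimates. Theorem~\ref{THM:measure} is proved in Section~\ref{SEC:measure}, and the other three theorems in Section~\ref{SEC:WP}.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Notation}

We set $\ft f(n)=\frac1{2\pi}\int_\T fe^{-inx}dx$. The projections onto the frequencies $n\ge1$, $n\le-1$, $n=0$ and $n\ne0$ are $\P_+$, $\P_-$, $\P_0$ and $\P_{\ne0}$, and $f_\pm=\P_\pm f$. The mean-zero primitive is $\dx^{-1}$. The letters $K,M,N,A$ denote dyadic numbers $\ge1$. Fix a smooth even $\eta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We define the truncations $f^N$ and the Littlewood-Paley pieces $f_K$ by
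\[
\ft{f^N}(n)=\eta(n/N)\ft f(n),\qquad f_K=f^K-f^{K/2}\quad(K\ge2),\qquad f_K=f^K\quad(K=1).
\]
The Besov norms are $\|f\|_{B^s_{p,q}}=\|K^s\|f_K\|_{L^p}\|_{\ell^q_K}$, and $\CC^s=B^s_{\infty,\infty}$. The projections $\P_\pm$ are bounded on all of these spaces. An estimate with an exponent $a\pm$ holds with $a\pm\eps$ for every small $\eps>0$.

\subsection{Admissible solutions}

For a real mean-zero distribution $v$, set
\[
\sQ^{(N)}=\P_{\ne0}|v_+^N|^2,\qquad \sC^{(N)}=v^N\sQ^{(N)}_--v^N_+\,\P_0|v_+^N|^2,
\]
and denote their limits as $N\to\infty$, when they exist, by $\sQ$ and $\sC$. The squares $v_\pm^2$ contain no high$\times$high$\to$low interactions, so $v\mapsto v_\pm^2$ is continuous from $\CC^{-\eps}$ to $\CC^{-2\eps}$. If $\sQ$ exists, we define
\begin{equation}
\P_{\ne0}v^2:=v_+^2+v_-^2+2\sQ=\lim_{N\to\infty}\P_{\ne0}(v^N)^2,\label{square}
\end{equation}
and
\[
\sR^{(N)}=\P_{\ne0}(v^N)^2-(\P_{\ne0}v^2)^N,\qquad \sJ^{(N)}=v^N_-\sR^{(N)}_+-v^N_+\sR^{(N)}_- .
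\]
For $\eps>0$ let
\begin{align}
\begin{split}
\G_\eps(u,v)={}&\sup_K\bigg(K^{\frac12}\|u_K\|_{L^4}+\|v_K\|_{L^4}+\frac{K^{\frac12}\|u_K\|_{L^\infty}+\|v_K\|_{L^\infty}}{\sqrt{\log2K}}\bigg)\\
&+\sum_N\Big(\|\sQ^{(2N)}-\sQ^{(N)}\|_{\CC^{-\eps}}+\|\sC^{(2N)}-\sC^{(N)}\|_{\CC^{-\eps}}+\|\sJ^{(N)}\|_{\CC^{-\eps}}\Big),
\end{split}\label{Gamma}
\end{align}
with $\G_\eps=\infty$ if $\sQ$ does not exist. This is a Borel function on $\XX$.

\begin{definition}\label{DEF:adm}
Let $I$ be a compact interval. A pair $(u,v)\in C(I;\XX)$ is an \emph{admissible solution} on $I$ if
\begin{equation}
\|\G_\eps(u(t),v(t))\|_{L^p_t(I)}<\infty\qquad\text{for all }\eps>0\text{ and }p<\infty,\label{admnorm}
\end{equation}
and \eqref{SBO} holds in the sense of distributions, with $\dx(v^2)$ defined by \eqref{square}. A global admissible solution is one that is admissible on every compact interval.
\end{definition}

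The other nonlinear terms $uv$, $|u|^2u$ and $|u|^2$ are continuous maps from $\XX$ to $H^{-1}$.

\subsection{Product estimates}

\begin{lemma}\label{LEM:prod}
\textup{(i)} If $|s|<\alpha$ and $\eps>0$, then
\[
\|fh\|_{B^s_{p,q}}\les\|f\|_{\CC^\alpha}\|h\|_{B^s_{p,q}},\qquad \|fh\|_{H^{-2\eps}}\les\|f\|_{H^{2\eps}}\|h\|_{\CC^{-\eps}}.
\]
\textup{(ii)} Let $\P$ be $\P_+$ or $1-\P_+$, and suppose that $\P h=0$. If $0<\kappa<\alpha$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$, then
\[
\|\P(fh)\|_{B^{\alpha-\kappa}_{p,\infty}}\les\|f\|_{B^\alpha_{p_1,\infty}}\|h\|_{B^{-\kappa}_{p_2,\infty}}.
\]
\textup{(iii)} For $s\in\{0,\frac12\}$,
\[
\|fh\|_{B^s_{2,\infty}}\les\|f\|_{H^{\frac12}}\|h\|_{B^s_{4,\infty}},\qquad
\|fh\|_{H^{-\frac12}}\les\|f\|_{B^{-s}_{2,1}}\|h\|_{B^s_{4,\infty}}.
\]
\end{lemma}

\begin{proof}
Part (i) consists of standard paraproduct estimates \cite[Chapter 2]{BCD}. In (ii), the signs of the frequencies give $\P(f_Mh)=\P(f_Mh^{2M})$. This function has frequencies $\les M$, and its dyadic pieces are $O(M^{\kappa-\alpha})$ in $L^p$ when the norms on the right are one. Summing in $M$ gives the claim.

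For (iii), normalise the norms again. The part of $(fh)_K$ in which $f$ has frequency $\ll K$ is $O(K^{-s})$ in $L^2$, because $H^{\frac12}\subset L^4$. If $s=\frac12$, the rest is bounded by $\sum_{M\ges K}\|f_M\|_{L^2}\|h\|_{L^\infty}\les K^{-\frac12}$. If $s=0$, it is bounded by $\sum_{M\ges K}\|f_M\|_{L^4}\log2M\les1$. The second estimate in (iii) is dual to the first.
\end{proof}

\begin{lemma}\label{LEM:log}
Let $0<D\les1$ and $\ell=\log(e+D^{-1})$. If $\|f\|_{H^s}\les D$ and $\|f\|_{H^{s+\frac14}}\les1$, then $d_K=K^s\|f_K\|_{L^2}$ satisfies
\[
\sum_Kd_K\les\ell^{\frac12}D,\qquad \sum_K\sqrt{\log2K}\,d_K+\Big(\sum_K(\log2K)^2d_K^2\Big)^{\frac12}\les\ell D.
\]
\end{lemma}

\begin{proof}
Use the first hypothesis and Cauchy-Schwarz for $K\le D^{-8}$, and the second hypothesis for $K>D^{-8}$.
\end{proof}

\section{The gauge transform and properties of solutions}\label{SEC:gauge}

In Sections~\ref{SEC:gauge}, \ref{SEC:multi} and \ref{SEC:unique}, all solutions are admissible on $[0,T]$, and we use the following conventions. Implicit constants may depend on $T,\nu,\beta,\rho$ and the norms \eqref{admnorm}, but not on $t$, $K$, $M$ or $N$. The symbol $\G=\G(t)\ge1$ denotes a polynomial in finitely many of the quantities $\G_\eps$ of the solutions at time $t$. It may change from line to line, and it belongs to $L^p(0,T)$ for all $p<\infty$. The symbol $e_N=e_N(t)$ denotes any sequence of functions with $0\le e_N\le\G$ and $e_N\to0$ almost everywhere as $N\to\infty$. Estimates involving $\G$ or $e_N$ hold for almost every $t$.

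\subsection{The gauged equation}

Let $\s=\rho/\nu$, $g=\P_{\ne0}|u|^2$ and $\LL=\dt+i\nu\dx^2$. We define
\begin{equation}
\Theta=e^{-i\s\dx^{-1}v},\qquad\phi=\Theta v_+,\qquad\psi=\P_+\phi,\qquad\chi=\P_+(\Theta v).\label{gauge}
\end{equation}
Thus $\dx\Theta_+=-i\s\chi$, and
\[
\chi=\psi+r,\quad\phi=\psi+\wt r,\qquad\text{where}\quad r=\P_+(\Theta v_-),\quad\wt r=(1-\P_+)(\Theta v_+).
\]
We write $\Theta^{(N)},\phi^{(N)},\psi^{(N)},\chi^{(N)}$ for the functions \eqref{gauge} built from $v^N$ instead of $v$. These are different from the truncations $\Theta^N,\phi^N,\psi^N,\chi^N$.

\begin{lemma}\label{LEM:basic}
We have
\begin{gather}
\|u\|_{\CC^{\frac12-}}+\|v\|_{\CC^{0-}}+\|\psi\|_{\CC^{0-}}+\|\Theta\|_{\CC^{1-}}+\|r\|_{\CC^{1-}}+\|\wt r\|_{\CC^{1-}}\les1,\label{unif}\\
\|\psi\|_{B^0_{4,\infty}}+\|g\|_{B^{\frac12}_{4,\infty}}\le\G,\label{endpt}\\
\|\phi^{(N)}-\phi^N\|_{L^\infty}\les N^{-1+},\qquad\|\chi^{(N)}-\chi^N\|_{H^{\frac14}}\les N^{-\frac12+},\label{comm}\\
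\big\|\P_{\ne0}|\phi^N|^2-\sQ\big\|_{\CC^{0-}}\le e_N.\label{Qphi}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Gamma} and the equation, $\|v_K\|_{L^\infty}\le\G K^\eps$ and $\|\dt v_K\|_{L^\infty}\le\G K^3$. The fundamental theorem of calculus, applied to $\|v_K\|_{L^\infty}^p$, gives $\sup_t\|v_K\|_{L^\infty}\les K^{\eps+\frac3p}$ for every $p<\infty$. The same argument applies to $K^{\frac12}u_K$. The rest of \eqref{unif} and \eqref{endpt} follows from Lemma~\ref{LEM:prod} (i), (ii), and the fact that $B^{\frac12}_{4,\infty}$ is an algebra.

Let $f$ be $v$ or $v_+$. We claim that $\|(\Theta f)^N-\Theta f^N\|_{L^\infty}\les N^{-1+}$. For the part $f^{8N}$ of $f$, this follows by writing the truncation as a convolution and using $\Theta\in\CC^{1-}$. A piece $f_M$ with $M>8N$ interacts only with the frequencies $\sim M$ of $\Theta$, and contributes $O(M^{-1+})$. This proves the claim. Since $\|\Theta^{(N)}-\Theta\|_{L^\infty}\les N^{-1+}$, the function $\Theta^{(N)}f^N-(\Theta f)^N$ is $O(N^{-1+})$ in $L^\infty$. It is also $O(N^{1+})$ in $H^1$, and \eqref{comm} follows by interpolation. Finally, \eqref{Qphi} follows from \eqref{comm} and the identity $|\phi^{(N)}|=|v^N_+|$.
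\end{proof}

To state the equation for $\psi$, we introduce $\MM(f,h)=-\P_+(\dx^{-1}f_+\cdot\dx h_-)$, so that
\[
\ft{\MM(f,h)}(n)=\sum_{n_1>n}\frac{n_1-n}{n_1}\ft f(n_1)\ft h(n-n_1),\qquad n\ge1.
\]
The first argument carries the largest frequency. Hence, for $\frac1{p_1}+\frac1{p_2}=\frac12$,
\begin{equation}
\|\MM(f_K,h)\|_{L^2}\les\|f_K\|_{L^{p_1}}\sup_{M\le4K}\|\P_{\ne0}h_M\|_{L^{p_2}}.\label{Mest}
\end{equation}
For $n\ge1$ let $\Lambda_n=\{(n_1,n_2,n_3)\in\mathbb Z^3:n_1-n_2+n_3=n,\ n_1>n,\ n_2\ne n_1\}$. We define a trilinear operator $\NN$, with output at positive frequencies, by
\begin{equation}
\ft{\NN(f_1,f_2,f_3)}(n)=\sum_{\Lambda_n}\frac{n_1-n}{n_1}\ft{f_1}(n_1)\cj{\ft{f_2}(n_2)}\ft{f_3}(n_3).\label{N}
\end{equation}
It differs from $\MM(f_1,\cj{f_2}f_3)$ by the resonant terms $n_2=n_1$, whose sum is
\begin{equation}
\ft{f_3}(n)\sum_{k>n}\frac{k-n}k\ft{f_1}(k)\cj{\ft{f_2}(k)}.\label{res}
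\end{equation}

\begin{lemma}\label{LEM:eqn}
We have
\begin{equation}
\|\LL\psi\|_{B^{-\frac12}_{2,\infty}}+\|\LL r\|_{\CC^{-1-}}+\|\LL\wt r\|_{\CC^{-1-}}+\|\dt\Theta\|_{\CC^{-1-}}\le\G.\label{Lbounds}
\end{equation}
Moreover, up to an error of size $e_N$ in $H^{-\frac12}$,
\begin{equation}
\LL\psi=2i\s\rho\big[\NN(\chi^N,\phi^N,\phi^N)-\omega\psi^N\big]+\dx\P_+(\Theta g_+)+i\s\P_+\big[\Theta(v_-g_+-v_+g_-)\big],\label{psieq}
\end{equation}
where $\omega$ is the Fourier multiplier with symbol
\begin{equation}
\omega(n)=\sum_{k\ge1}\frac{\min(k,n)}k|\ft{\psi^N}(k)|^2+\P_0|\wt r^{\,N}|^2-\sum_{k>n}\frac{k-n}k\ft{r^N}(k)\cj{\ft{\psi^N}(k)}.\label{omega}
\end{equation}
\end{lemma}

\begin{proof}
The trigonometric polynomial $v^N$ is absolutely continuous in time and solves
\[
\dt v^N-\nu\mathcal H\dx^2v^N=\dx\big(g^{(N)}-\rho(v^N)^2\big),\qquad g^{(N)}:=g^N+\rho\sR^{(N)}.
\]
We first compute with $v^N$, $g^{(N)}$, $\Theta^{(N)}$, $\phi^{(N)}$, $\sQ^{(N)}$ and $\sC^{(N)}$, and omit the superscripts. Since $\mathcal Hv=-i(v_+-v_-)$ and $\nu\s=\rho$,
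\[
\LL v_+=\dx(g_+-\rho v_+^2-2\rho\sQ_+),\qquad
\LL\Theta=\Theta\big[2\rho\dx v_--2i\s\rho\P_0|v_+|^2-i\s g\big].
\]
We insert these in $\LL\phi=v_+\LL\Theta+\Theta\LL v_++2\rho\Theta v\dx v_+$ and obtain
\begin{equation}
\LL\phi=2\rho\Theta\big[\dx\sQ_--i\s v_+\P_0|v_+|^2\big]+\Theta\big[\dx g_+-i\s gv_+\big].\label{phi0}
\end{equation}
Using $\Theta\dx f=\dx(\Theta f)+i\s\Theta vf$, we rewrite these identities as
\begin{align}
\LL\phi&=2\rho\big[\dx(\Theta\sQ_-)+i\s\Theta\sC\big]+\dx(\Theta g_+)+i\s\Theta(v_-g_+-v_+g_-),\label{phieq}\\
\LL\Theta&=2\rho\dx(\Theta v_-)+2i\s\rho\Theta(v_-^2+\sQ)-i\s\Theta g.\label{Thetaeq}
\end{align}

Now let $N\to\infty$. We have $\Theta^{(N)}\to\Theta$ in $\CC^{1-}$, while $\sQ^{(N)}-\sQ$, $\sC^{(N)}-\sC$, $\sR^{(N)}$ and $\sJ^{(N)}$ have size $e_N$ in $\CC^{0-}$. The contribution of $\sR^{(N)}$ to the last term of \eqref{phieq} is $i\s\rho\Theta^{(N)}\sJ^{(N)}$. By Lemma~\ref{LEM:prod} (i) and dominated convergence, \eqref{phieq} and \eqref{Thetaeq} therefore hold for the untruncated functions.

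It follows that $\LL\phi$ and $\dt\Theta$ are bounded by $\G$ in $\CC^{-1-}$. By Lemma~\ref{LEM:prod} (ii), both $\LL\Theta_+$ and $\LL\psi-\dx\P_+(\Theta g_+)$ are bounded by $\G$ in $\CC^{0-}$. We have $r=i\s^{-1}\dx\Theta_+-\psi$ if $\rho\ne0$, and $r=0$ if $\rho=0$. Together with \eqref{endpt}, this proves \eqref{Lbounds}.

It remains to identify $\P_+$ of the first term in \eqref{phieq}. By Lemma~\ref{LEM:prod} (i), (ii), it differs by $e_N$ in $\CC^{0-}$ from the same expression built from $v^N$. By \eqref{phi0}, the latter equals
\[
2i\s\rho\big[\MM(\chi^{(N)},|\phi^{(N)}|^2)-\psi^{(N)}\P_0|\phi^{(N)}|^2\big].
\]
By \eqref{comm} and \eqref{Mest}, replacing $\chi^{(N)},\phi^{(N)},\psi^{(N)}$ with $\chi^N,\phi^N,\psi^N$ changes this by $O(N^{-\frac12+})$ in $L^2$. Separating the resonant terms \eqref{res} gives \eqref{psieq}.
\end{proof}

\subsection{Differences of solutions}

Fix two admissible solutions $(u,v)$ and $(u',v')$. A prime marks an object built from the second solution, and $\dl f=f-f'$. Let $D=D(t)\les1$ be as in \eqref{D}, and let $\ell=\log(e+D^{-1})$, with $\ell D=\ell^{\frac12}D=0$ when $D=0$. By \eqref{unif} and Lemma~\ref{LEM:log},
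\begin{equation}
\|\dl u\|_{B^0_{2,1}}+\|\dl(|u|^2)\|_{B^0_{2,1}}+\|\dl v\|_{B^{-\frac12}_{2,1}}\les\ell^{\frac12}D.\label{B21}
\end{equation}

\begin{lemma}\label{LEM:diff}
We have
\begin{gather}
\|\dl\Theta\|_{H^{\frac12}}+\|\dl r\|_{H^{\frac14}}+\|\dl\wt r\|_{H^{\frac14}}\les D,\label{diffsmooth}\\
\|\dl v_+-\cj\Theta\,\dl\psi\|_{B^0_{2,\infty}}\le\G D.\label{recover}
\end{gather}
Moreover, there is an integer $k_0\les1$, independent of $t$, such that
\begin{equation}
D\sim\|\dl u\|_{L^2}+\|\dl\psi\|_{H^{-\frac12}}+\sum_{k=1}^{k_0}|\ft{\dl v}(k)|.\label{equiv}
\end{equation}
\end{lemma}

\begin{proof}
We have $\dl\Theta=\Theta'(e^{-i\s\dx^{-1}\dl v}-1)$. A Lipschitz function vanishing at zero acts boundedly on $H^s$ for $0<s<1$. Hence $\|\dl\Theta\|_{H^s}\les\|\dl v\|_{H^{s-1}}$ for such $s$, and Lemma~\ref{LEM:prod} (ii) gives $\|\dl r\|_{H^{s-}}+\|\dl\wt r\|_{H^{s-}}\les\|\dl v\|_{H^{s-1}}$. The case $s=\frac12$ proves \eqref{diffsmooth}. Next,
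\[
\dl v_+-\cj\Theta\,\dl\psi=\cj\Theta(\dl\wt r-v'_+\dl\Theta).
\]
Lemma~\ref{LEM:prod} (iii) gives \eqref{recover}. By Lemma~\ref{LEM:prod} (i) and the case $s=\frac14$ above, the same function is $O(\|\dl v\|_{H^{-3/4}})$ in $H^{-\frac12}$. Therefore $\|\dl\psi\|_{H^{-1/2}}\les D$ and
\[
\|\dl v\|_{H^{-\frac12}}\les\|\dl\psi\|_{H^{-\frac12}}+\|\dl v\|_{H^{-\frac34}}\les\|\dl\psi\|_{H^{-\frac12}}+\sum_{k=1}^{k_0}|\ft{\dl v}(k)|+k_0^{-\frac14}\|\dl v\|_{H^{-\frac12}}.
\]
Taking $k_0$ large proves \eqref{equiv}.
\end{proof}

\section{Multilinear estimates}\label{SEC:multi}

\subsection{The BO-part}

Let $\TT$ be defined as in \eqref{N}, with the symbol $\frac{n_1-n}{n_1}$ replaced by $\frac i{2\nu n_1(n_2-n_1)}$. On $\Lambda_n$ we have $n_1^2-n_2^2+n_3^2-n^2=-2(n_1-n)(n_2-n_1)$, and so
\begin{equation}
\LL\TT(f_1,f_2,f_3)=\NN(f_1,f_2,f_3)+\TT(\LL f_1,f_2,f_3)+\TT(f_1,\LL f_2,f_3)+\TT(f_1,f_2,\LL f_3).\label{NF}
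\end{equation}
When the three arguments are dyadic pieces at frequencies $K_1,K_2,K_3$, we write $M=\max_jK_j$. On $\Lambda_n$ we have $n<n_1$ and $0<n_2-n_3<n_1$. Thus only triples with $M\sim\max(K_1,K_3)$ contribute, and $K_1\ll M$ forces $K_2\sim K_3\sim M$. We set
\[
K_*=\min(K_1,K_3)\ \text{ if }K_2\sim M,\qquad K_*=M\ \text{ if }K_2\ll M.
\]

\begin{lemma}\label{LEM:tri}
\textup{(i)} Let $f_j$ be a dyadic piece at frequency $K_j$, and let $\Pi=\prod_j\|f_j\|_{L^2}$. Then
\begin{align}
\|\NN(f_1,f_2,f_3)\|_{L^2}&\les\min_j\Big(\|f_j\|_{L^2}\prod_{i\ne j}\|f_i\|_{L^\infty}\Big),\label{N1}\\
\|\TT(f_1,f_2,f_3)\|_{L^2}&\les M^{-1}\log(2M)\,\Pi,\label{T1}\\
\|\TT(f_1,f_2,f_3)\|_{H^{-\frac12}}&\les M^{-1}K_*^{-\frac12}\log(2K_*)\,\Pi.\label{T2}
\end{align}
\textup{(ii)} Let $\alpha_1,\alpha_2,\alpha_3\ge0$ have sum one, and let $j$ be such that $\alpha_j>0$. For general $f_1,f_2,f_3$,
\begin{equation}
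\sum_{K_1,K_2,K_3}\big\|\TT\big((f_1)_{K_1},(f_2)_{K_2},(f_3)_{K_3}\big)\big\|_{H^{-\frac12}}\les\|f_j\|_{B^{-\alpha_j}_{2,1}}\prod_{i\ne j}\|f_i\|_{B^{-\alpha_i}_{2,\infty}}.\label{T3}
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{N1} follows from \eqref{Mest} and from Cauchy-Schwarz in \eqref{res}. For $\TT=\TT(f_1,f_2,f_3)$ we distinguish two cases.

\smallskip\noindent\textbf{Case 1: $K_1\ll M$.} Here $|n_2-n_1|\sim M$. Cauchy-Schwarz in $n_2$ and then in $n_1$ gives $|\ft\TT(n)|\les M^{-1}K_1^{-\frac12}\Pi$. As $1\le n\le2K_1$ and $K_*=K_1$, we get \eqref{T1} and \eqref{T2}.

\smallskip\noindent\textbf{Case 2: $K_1\sim M$.} Since $n_2-n_1=n_3-n$, Cauchy-Schwarz in $n_1$ gives
\[
|\ft\TT(n)|\les M^{-1}\|f_1\|_{L^2}\|f_2\|_{L^2}\,c_n,\qquad c_n=\sum_{n_3\ne n}\frac{|\ft{f_3}(n_3)|}{|n_3-n|}.
\]
On the range $\frac14K_3\le n\le4K_3$, Young's inequality bounds the $\ell^2$-norm of $c_n$ by $\log(2K_3)\|f_3\|_{L^2}$. Outside this range, $c_n\les K_3^{\frac12}(n+K_3)^{-1}\|f_3\|_{L^2}$. This gives \eqref{T1}, and it gives \eqref{T2} with $K_3$ in place of $K_*$. That suffices unless $K_2,K_3\ll M$. In the latter case $n\sim M$, and \eqref{T2} follows from \eqref{T1}.

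\smallskip
For (ii), we must sum $M^{-1}K_*^{-\frac14}\prod_iK_i^{\alpha_i}$ over the two indices other than $K_j$, uniformly in $K_j$. If $K_2\ll M$, the summand is at most $M^{-\frac14}$. Otherwise two of the indices are $\sim M$ and the third is $K_i=K_*$, so the summand is $\les K_i^{-\frac14}(K_i/M)^{\alpha_i}$. If $i\ne j$, then $M\sim K_j$ and the sum in $K_i$ converges. If $i=j$, the sum in $M$ converges because $\alpha_j>0$.
\end{proof}

The next lemma shows that no normal form is needed when one argument is smoother. It uses the bound on $\sQ$, so it matters that in the first and third terms the two rough factors come from the same solution.

\begin{lemma}\label{LEM:smooth}
For every trigonometric polynomial $f$,
\[
\|\NN(f,\phi'^N,\phi'^N)\|_{H^{-\frac12}}+\|\NN(\chi^N,f,\phi'^N)\|_{H^{-\frac12}}+\|\NN(\chi^N,\phi^N,f)\|_{H^{-\frac12}}\le\G\|f\|_{H^{\frac14}}.
\]
\end{lemma}

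\begin{proof}
We omit the superscript $N$ and assume $\|f\|_{H^{1/4}}=1$. By \eqref{Mest} and \eqref{Qphi}, we have $\|\MM(f_K,|\phi'|^2)\|_{L^2}\le\G K^{-\frac14+}$. The corresponding resonant part \eqref{res} is $O(\|\phi'\|_{H^{-1/4}}^2)$ in $H^{-\frac12}$. This bounds the first term.

For the second term we decompose dyadically and use \eqref{N1} and \eqref{unif}. Pieces with $K_2\sim M$ are $O(M^{-\frac14+})$. If $K_2\ll M$, then $n_1\sim M$, and so either $n\sim M$ or $-n_3\sim M$. The first case contributes $O(M^{-\frac12+})$ in $H^{-\frac12}$. In the second case $\phi'$ can be replaced by $\wt r\,'$, and the contribution is $O(M^{-1+})$. These bounds are summable.

We compare the third term with $\P_+(f\,\P_{\ne0}(\phi\cj\phi))$, which is bounded by $\G$ in $H^{0-}$ by \eqref{Qphi} and Lemma~\ref{LEM:prod} (i). Decompose both expressions dyadically. In each of them, the pieces with $K_3\sim M$ are $O(M^{-\frac14+})$. The pieces in which only $K_1$, or only $K_2$, is $\sim M$ have output frequency $\sim M$, and are $O(M^{-\frac12+})$ in $H^{-\frac12}$. There remain the pieces with $K_1\sim K_2\gg K_3$. In these we replace $\chi$ and $\phi$ by $\psi$, at the cost of $O(M^{-1+})$. The condition $n_1>n$, which means $n_2>n_3$, is then automatic, and the two symbols differ by $-n/n_1$. The difference of the two pieces is therefore
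\[
-\dx\P_+\big[f_{K_3}\,\P_{\ne0}(\dx^{-1}\psi_{K_1}\cdot\cj{\psi_{K_2}})\big],
\]
which is $O(M^{-\frac12+})$ in $H^{-\frac12}$.
\end{proof}

We now construct the normal form for the difference. It depends on $N$ and on a large parameter $A$. In estimates that display a negative power of $A$, the implicit constant is independent of $A$. In the other estimates, the constants, $\G$ and $e_N$ may depend on $A$. We call a function \emph{acceptable} if it has the form $G_1+G_2$ with
\[
\|G_1\|_{H^{-\frac12}}\le\G\ell D+e_N,\qquad\|G_2\|_{B^{-\frac12}_{2,\infty}}\le\G D.
\]

\begin{proposition}\label{PROP:Z}
For $A$ sufficiently large and every $N$, there is a function $Z=\P_+Z$, with Fourier coefficients absolutely continuous in time, such that
\begin{equation}
\|\dl\psi-Z\|_{H^{\frac14}}\les A^{-\frac18}D,\label{Zclose}
\end{equation}
and such that $\LL Z-\mathcal A$ is acceptable, where
\[
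\mathcal A=\dx\P_+\big[\Theta\,\dl(|u|^2)\big]=\dx\P_+\big[\Theta(u\,\cj{\dl u}+\cj{u'}\,\dl u)\big].
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the terms other than $\NN$.} We take the difference of the equations \eqref{psieq}. By \eqref{omega}, \eqref{unif}, \eqref{endpt} and Lemma~\ref{LEM:diff},
\[
|\omega(n)|\le\G\log2n,\qquad|\dl\omega(n)|\le\G D\sum_K\min(1,n/K)K^{\frac12}\le\G n^{\frac12}D.
\]
Hence $\omega\,\dl\psi^N$ is of type $G_1$, by Lemma~\ref{LEM:log}, and $(\dl\omega)\psi'^N$ is of type $G_2$. Next,
\[
\dl\big[\dx\P_+(\Theta g_+)\big]=\mathcal A-\dx\P_+\big[\Theta(1-\P_+)\dl(|u|^2)\big]+\dx\P_+(g'_+\dl\Theta).
\]
The second term is of type $G_1$ by Lemma~\ref{LEM:prod} (ii), and the third is of type $G_2$ by Lemma~\ref{LEM:prod} (iii). The difference of the last terms in \eqref{psieq} is made of $v'_\mp g'_\pm\dl\Theta$, $\Theta g_\pm\dl v_\mp$ and $\Theta v'_\mp\dl g_\pm$. These are of type $G_1$ by Lemma~\ref{LEM:prod} (i), (iii) and \eqref{B21}. Thus, modulo acceptable terms,
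\begin{equation}
\LL\dl\psi=\mathcal A+2i\s\rho\big[\NN(\dl\chi^N,\phi'^N,\phi'^N)+\NN(\chi^N,\dl\phi^N,\phi'^N)+\NN(\chi^N,\phi^N,\dl\phi^N)\big].\label{dpsi}
\end{equation}

\smallskip\noindent\textbf{Step 2: construction of $Z$.} Consider the real-linear operator
\[
\bB f=2i\s\rho\big[\NN(f^N,\phi'^N,\phi'^N)+\NN(\chi^N,f^N,\phi'^N)+\NN(\chi^N,\phi^N,f^N)\big].
\]
Substitute $\chi=\psi+r$, $\phi=\psi+\wt r$ and $\phi'=\psi'+\wt r\,'$, and decompose all arguments dyadically. Let $\bB_0$ collect the terms with $M<A$, and the terms containing one of $r,\wt r,\wt r\,'$ at a frequency $\ge M^{\frac34}$. By \eqref{N1} and \eqref{unif}, a term of the second kind is $O(M^{-\frac14+}\|f\|_{H^{-1/2}})$ in $L^2$. Hence
\begin{equation}
\|\bB_0f\|_{L^2}\les\|f\|_{H^{-\frac12}}.\label{B0}
\end{equation}
Let $\bB_1=\bB-\bB_0$, and let $\bT$ be obtained from $\bB_1$ by replacing $\NN$ with $\TT$ in each term. By \eqref{T1} and \eqref{unif}, for every $t$,
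\[
\|\bT f\|_{H^{\frac14}}\les\sum_{M\ge A}M^{\frac14-1+\frac12+}\|f\|_{H^{-\frac12}}\les A^{-\frac18}\|f\|_{H^{-\frac12}}.
\]
For large $A$, the operator $1+\bT$ thus has an inverse of norm at most $2$ on $H^{-\frac12}$. We define
\[
Z=(1+\bT)^{-1}\dl\psi.
\]
Then \eqref{Zclose} holds. The operator $\bT$ involves only finitely many frequencies and its coefficients are absolutely continuous in time, so the Fourier coefficients of $Z$ are absolutely continuous.

\smallskip\noindent\textbf{Step 3: the equation for $Z$.} By \eqref{NF},
\begin{equation}
\LL(\bT Z)=\bB_1Z+\bT\LL Z+\dot\bT Z,\label{LTZ}
\end{equation}
where $\dot\bT$ collects the terms in which $\LL$ falls on one of the two coefficient functions. We claim that
\begin{equation}
\|\bT f\|_{H^{-\frac12}}\le\G\|f\|_{B^{-1}_{2,1}},\qquad\|\dot\bT f\|_{H^{-\frac12}}\le\G\|f\|_{B^{-\frac12}_{2,1}}.\label{Tbounds}
\end{equation}
The first bound is \eqref{T3} with exponents $1,0,0$ in some order, together with \eqref{unif} and \eqref{endpt}. The terms of $\dot\bT$ containing $\LL\psi$ or $\LL\psi'$ are controlled by \eqref{Lbounds} and \eqref{T3} with exponents $\frac12,\frac12,0$. Suppose instead that $\LL$ falls on one of $r,\wt r,\wt r\,'$. Its frequency $K$ satisfies $K<M^{\frac34}\ll M$, so $K_*\ges K$ whichever slot it occupies. By \eqref{T2} and \eqref{Lbounds}, this term is bounded in $H^{-\frac12}$ by
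\[
\G M^{-1+}K^{-\frac12}\cdot K\cdot M^{\frac12}\|f\|_{H^{-\frac12}}\le\G M^{-\frac18+}\|f\|_{H^{-\frac12}},
\]
which is summable. This proves \eqref{Tbounds}.

By \eqref{diffsmooth} and \eqref{Zclose}, both $\dl\chi-Z$ and $\dl\phi-Z$ are $O(D)$ in $H^{\frac14}$. Lemma~\ref{LEM:smooth}, \eqref{dpsi} and \eqref{B0} then show that $\LL\dl\psi-\mathcal A-\bB_1Z$ is acceptable. Also $\|Z\|_{H^{-1/2}}\les D$ and $\|Z\|_{H^{-1/4}}\les1$, so $\dot\bT Z$ is acceptable by \eqref{Tbounds} and Lemma~\ref{LEM:log}. Since $\dl\psi=Z+\bT Z$, we deduce from \eqref{LTZ} that $(1+\bT)\LL Z=\mathcal A+G$ with $G$ acceptable. Therefore
\[
\LL Z=\mathcal A+G-(1+\bT)^{-1}\bT(\mathcal A+G).
\]
By \eqref{B21}, $\|\mathcal A+G\|_{B^{-1}_{2,1}}\le\G\ell D+e_N$. The last term is thus acceptable by \eqref{Tbounds}.
\end{proof}

From now on $d_K=K^{-\frac12}\|Z_K\|_{L^2}$. The proposition and Lemma~\ref{LEM:log} give
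\begin{equation}
\|Z\|_{H^{-\frac12}}\les D,\qquad\sum_K\sqrt{\log2K}\,d_K\les\ell D,\qquad\|\LL Z\|_{B^{-1}_{2,1}}\le\G\ell D+e_N.\label{Zbounds}
\end{equation}
The finitely many modes in \eqref{equiv} require a quadratic correction.

\begin{lemma}\label{LEM:low}
For $1\le k\le k_0$ there is an absolutely continuous function $y_k$ such that
\[
|y_k-\ft{\dl v}(k)|\les A^{-\frac14}D,\qquad|\dt y_k|\le\G\ell D+e_N.
\]
\end{lemma}

\begin{proof}
By \eqref{SBO} and \eqref{square}, $\dt\ft{\dl v}(k)=-2i\rho k\,\ft{\dl\sQ}(k)+O(D)$. Set
\[
p_j=\ft{Z^N}(j+k)\cj{\ft{\psi'^N}(j)}+\ft{\psi^N}(j+k)\cj{\ft{Z^N}(j)}.
\]
By \eqref{Qphi} and $\|\dl\phi-Z\|_{H^{1/4}}\les D$, we have $\ft{\dl\sQ}(k)=\sum_{j\ge A}p_j+O(D+e_N)$. Define
\[
y_k=\ft{\dl v}(k)+2\s\sum_{j\ge A}\frac{p_j}{2j+k}.
\]
The first bound follows from Cauchy-Schwarz and $\|Z\|_{H^{-1/2}}\le2\|\dl\psi\|_{H^{-1/2}}$. Next, $\dt p_j$ equals $i\nu k(2j+k)p_j$ plus the terms in which $\LL$ falls on one factor. The former cancels the contribution of $\dl\sQ$. The latter contribute at most a constant times
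\[
\|\LL Z\|_{B^{-1}_{2,1}}\|(\psi,\psi')\|_{B^0_{2,\infty}}+\|Z\|_{B^{-\frac12}_{2,1}}\|(\LL\psi,\LL\psi')\|_{B^{-\frac12}_{2,\infty}},
\]
and we conclude by \eqref{endpt}, \eqref{Lbounds} and \eqref{Zbounds}.
\end{proof}

\subsection{The Schr\"odinger-part}

It remains to treat $\mathcal A$ and the term $u\,\dl v$ in the equation for $\dl u$. Neither can be bounded on its own.

\begin{proposition}\label{PROP:coupling}
There is a real absolutely continuous function $\mathcal I$ with $|\mathcal I|\les A^{-1}D^2$ such that
\[
\Big|\frac d{dt}\Big(\|\dl u\|_{L^2}^2+\||\dx|^{-\frac12}Z\|_{L^2}^2-\mathcal I\Big)\Big|\le\G\ell D^2+e_N.
\]
\end{proposition}

\begin{proof}
We have $(i\dt+\dx^2)\dl u=F$, where $F=u\,\dl v+v'\dl u+\beta\,\dl(|u|^2u)$. By Lemma~\ref{LEM:prod} (iii) and \eqref{B21},
\begin{equation}
\|F\|_{H^{-\frac12}}\le\G\ell D.\label{Fbound}
\end{equation}
Moreover $\dl u\in L^\infty_tH^{\frac14}$, $F\in L^\infty_tH^{-\frac14}$, $Z\in L^\infty_tH^{-\frac14}$ and $\LL Z\in L^1_tH^{-\frac34}$. The two squared norms are therefore absolutely continuous, and we may differentiate them mode by mode.

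The term $v'\dl u$ does not contribute because $v'$ is real. By \eqref{recover} and \eqref{Zclose}, the function $\dl v-\cj\Theta Z-\Theta\cj Z$ is bounded by $\G D$ in $B^0_{2,\infty}$. It is paired with $u\,\cj{\dl u}$, which is $O(\ell D)$ in $B^0_{2,1}$. Hence
\[
\frac d{dt}\|\dl u\|_{L^2}^2=2\Im\int\cj{\dl u}\,F=2\Im\int\cj{\dl u}\,u\,(\cj\Theta Z+\Theta\cj Z)+O(\G\ell D^2).
\]
By Proposition~\ref{PROP:Z} and \eqref{Zbounds},
\[
\frac d{dt}\||\dx|^{-\frac12}Z\|_{L^2}^2=-2\Im\int\cj Z\,\Theta\,(u\,\cj{\dl u}+\cj{u'}\,\dl u)+O(\G\ell D^2+e_N).
\]
The terms $\cj{\dl u}\,u\,\Theta\cj Z$, which contain the resonant interactions, cancel in the sum. With $a=(u+u')\cj\Theta$, we obtain
\begin{equation}
\frac d{dt}\Big(\|\dl u\|_{L^2}^2+\||\dx|^{-\frac12}Z\|_{L^2}^2\Big)=2\Im\int\cj{\dl u}\,a\,Z+O(\G\ell D^2+e_N).\label{cancel}
\end{equation}

For each $K$ let $b=b^{(K)}=(u+u')^K\,\cj{\Theta^K}$. By \eqref{Gamma}, \eqref{unif}, \eqref{Lbounds} and the equations for $u$ and $u'$, we have $\|b\|_{L^\infty}\les1$ and
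\begin{equation}
\|a-b\|_{L^\infty}+K^{-1}\|\dx b\|_{L^\infty}+K^{-2}\|\dx^2b\|_{L^\infty}+K^{-2}\|\dt b\|_{L^\infty}\le\G K^{-\frac12}\sqrt{\log2K}.\label{bbounds}
\end{equation}
In particular, by \eqref{Zbounds},
\begin{equation}
\int\cj{\dl u}\,a\,Z=\sum_{K\ge A}\int\cj{\dl u}\,b^{(K)}Z_K+O(\G\ell D^2).\label{atob}
\end{equation}
Let $W=\dx^{-2}Z_K$ and $\mathcal I_K=\int\cj{\dl u}\,b\,W$, so that $|\mathcal I_K|\les K^{-\frac32}D^2$. Integrating by parts in $x$, we find
\[
\frac{d\mathcal I_K}{dt}=-i(1+\nu)\int\cj{\dl u}\,b\,Z_K+\int\cj{\dl u}\big[(\dt b-i\dx^2b)W-2i\,\dx b\,\dx W\big]+\int\cj{\dl u}\,b\,\LL W+i\int\cj F\,b\,W.
\]
By \eqref{bbounds}, the second integral is at most $\G D\sqrt{\log2K}\,d_K$. The third is $O(DK^{-2}\|\LL Z_K\|_{L^2})$. Since $bW$ has frequencies $\les K$, we have $\|bW\|_{H^{1/2}}\les K^{-1}D$, and \eqref{Fbound} bounds the fourth by $\G K^{-1}\ell D^2$. By \eqref{Zbounds}, these three bounds sum to at most $\G\ell D^2+e_N$. In view of \eqref{cancel} and \eqref{atob}, the proposition holds with
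\[
\mathcal I=\frac2{1+\nu}\Re\sum_{K\ge A}\mathcal I_K.\qedhere
\]
\end{proof}

\section{The Gibbs measure}\label{SEC:measure}

\subsection{Gaussian estimates}\label{SEC:gaussian}

We use Wick's formula, Gaussian concentration, and the equivalence of $L^p$-norms on polynomials of bounded degree in Gaussian variables (hypercontractivity). In terms of \eqref{gauss},
\begin{equation}
\wt E_{2,N}=-\sum_{|n|\le N}\frac n{\jb n^2}(|\xi_n|^2-1)+\frac1\nu\sum_{n=1}^N\frac{|\zeta_n|^2-1}n,\label{E2series}
\end{equation}
which converges in every $L^p(\mu_0)$. So does $\int(\pi_Nv)^3$, because it lies in the third Wiener chaos and $\sum|abc|^{-1}<\infty$, where the sum is over nonzero integers with $a+b+c=0$. The other terms of $V$ are continuous polynomials on $\XX$. This justifies \eqref{gibbs}.

\begin{lemma}\label{LEM:gauss}
We have $\G_\eps\in L^p(\mu_0)$ for all $\eps>0$ and $p<\infty$.
\end{lemma}

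\begin{proof}
Let $f$ be $K^{\frac12}u_K$ or $v_K$. The expectation of $\|f\|_{L^q}$ is $O(1)$ for $q=4$, and $O(\sqrt{\log2K})$ for $q=\infty$. By Bernstein's inequality, $\|f\|_{L^q}$ is a Lipschitz function of $(\xi_n,\zeta_n)\in\ell^2$ with constant $O(K^{-\frac1q})$. Gaussian concentration and a union bound in $K$ show that the supremum in \eqref{Gamma} has Gaussian tails.

Let $F$ be one of $\sQ^{(2N)}-\sQ^{(N)}$, $\sC^{(2N)}-\sC^{(N)}$ and $\sJ^{(N)}$. We claim that
\begin{equation}
\E|\ft F(n)|^2\les\frac{\log^2(2N+|n|)}{N+|n|}.\label{var}
\end{equation}
Write $\eta_a=\eta(a/N)$. The Fourier coefficients of $\sC^{(N)}$ and $\sJ^{(N)}$ are sums of $\ft v(a)\ft v(b)\ft v(c)$ over $a+b+c=n$, with respective multipliers
\[
\eta_a\eta_b\eta_c\mathbf 1_{a>0>b}\big(\mathbf 1_{a+b<0}-\mathbf 1_{a+b=0}\mathbf 1_{c>0}\big)\quad\text{and}\quad
\eta_c(\eta_a\eta_b-\eta_{a+b})\big(\mathbf 1_{a+b>0>c}-\mathbf 1_{a+b<0<c}\big).
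\]
For all three choices of $F$, the multiplier is bounded and vanishes when all input frequencies are at most $N/2$ in absolute value. Thus the largest input frequency is $\ges N+|n|$. The variance of the component of $\ft F(n)$ in the highest chaos is then at most a constant times
\[
\sum_{1\le|c|\le|b|}\frac1{(N+|n|+|b|)\,|b|\,|c|},
\]
which satisfies \eqref{var}. In the quadratic case there is no other component.

In the cubic cases there is also a component in the first chaos, which is a multiple of $\ft v(n)$. For $\sC^{(N)}$ and $n>0$, the pairings $a+b=0$ and $b+c=0$ cancel at frequencies above $n$. The coefficient of $\ft v(n)$ is $(2\pi\nu)^{-1}\eta_n$ times
\[
-\sum_{a=1}^n\frac{\eta_a^2}a-\frac{\eta_n^2}n\quad\text{if }n>0,\qquad\sum_{0<a<|n|}\frac{\eta_a^2}a\quad\text{if }n<0.
\]
It is $O(\log2|n|)$, and it does not depend on $N$ once $N\ge|n|$. For $\sJ^{(N)}$ the pairing $a+b=0$ is absent, and the coefficient is bounded by a constant times
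\[
\sum_{0<|a|\le2N}\frac{|\eta_a\eta_n-\eta_{a+n}|}{|a|}\les\log(2N)\min\Big(1,\frac{|n|}N\Big).
\]
Since $\E|\ft v(n)|^2\sim|n|^{-1}$, this proves \eqref{var}.

The law of $F$ is translation invariant, so its Fourier coefficients are orthogonal. For small $\eps$, \eqref{var} gives $\E|F_K(x)|^2\les K^\eps N^{-\frac\eps2}$. For large $p$, hypercontractivity and Bernstein's inequality now give
\[
\big(\E\|F\|_{\CC^{-\eps}}^p\big)^{\frac1p}\les\sum_KK^{-\eps+\frac1p+\frac\eps2}N^{-\frac\eps4}\les N^{-\frac\eps4},
\]
which is summable in $N$.
\end{proof}

The computation for $\sQ$ applies equally to the sharp truncation $\pi_N$. In particular, for $p<\infty$,
\begin{equation}
\sup_N\E\|\P_{\ne0}(\pi_Nv)^2\|_{H^{-\frac12}}^p<\infty,\qquad
\sup_{N\ge2K}\E\big\|\P_{\ne0}\big[(\pi_Nv)^2-(v^K)^2\big]\big\|_{H^{-1}}^p\les K^{-\frac p4}.\label{sharpQ}
\end{equation}

\subsection{Below the critical mass}

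For $w\in H_0^{\frac12}$ we have $\int w^3=12\pi\Re\sum_{j,k\ge1}\ft w(j)\ft w(k)\cj{\ft w(j+k)}$. Cauchy-Schwarz in $(j,k)$ gives
\begin{equation}
\Big|\int w^3\Big|\le12\pi\sum_{n\ge1}|\ft w(n)|^2\Big(\sum_{n\ge1}(n-1)|\ft w(n)|^2\Big)^{\frac12}\le\frac3{2\sqrt\pi}\|w\|_{L^2}^2\||\dx|^{\frac12}w\|_{L^2}.\label{GN}
\end{equation}

\begin{lemma}\label{LEM:coercive}
Let $\sqrt{m/m_*}<\theta<1$ and $B\ge0$. Let $z=(X,Y)$ and $h=(f,w)$ be smooth elements of $\XX$ such that $E_1(X+f)\le m$ and $E_2(z+h)-E_2(z)\le B$. Then
\[
V(z+h)\le\theta H_0(h)+\Xi,
\]
where $\Xi$ is a fixed polynomial in $B$, $\|X\|_{\CC^{3/8}}$, $\|Y\|_{\CC^{-1/16}}$, $\|\P_{\ne0}Y^2\|_{H^{-1/2}}$ and $|\int Y^3|$.
\end{lemma}

\begin{proof}
The polynomial $\Xi$ may change from line to line. Put $u=X+f$, $v=Y+w$, and
\[
a=\||\dx|^{\frac12}w\|_{L^2},\qquad b=\|w\|_{L^2}^2,\qquad c=\big(\|f\|_{L^2}^2+\|\dx f\|_{L^2}^2\big)^{\frac12},\qquad S=1+a+b+c.
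\]
The mass constraint gives $\|f\|_{L^2}\le\Xi$. By interpolation, $\|f\|_{H^s}\le\Xi S^s$ for $0\le s\le1$, and $\|w\|_{H^{1/8}}\les S^{\frac58}$. Now
\[
E_2(z+h)-E_2(z)=\frac b2+\Im\int u\,\cj{\dx f}+\Im\int f\,\cj{\dx X}+\int Yw.
\]
We bound the third term by $\|f\|_{H^{3/4}}\|X\|_{H^{1/4}}$ and deduce
\begin{equation}
b\le2\sqrt m\,c+\Xi S^{\frac34}.\label{bbd}
\end{equation}
In particular $S\les\Xi+H_0(h)^{\frac12}$. By Lemma~\ref{LEM:prod} (i) and $H^{\frac14}\subset L^4$,
\[
\Big|\int v^3-\int w^3\Big|\le\Xi\big(1+a+\|w\|_{H^{\frac18}}^2\big)\le\Xi S^{\frac54},\qquad\Big|\int v|u|^2\Big|+\int|u|^4\le\Xi S.
\]
Combining these bounds with \eqref{GN}, \eqref{bbd} and $H_0(h)=c^2+\frac\nu2a^2\ge\sqrt{2\nu}\,ac$, we get
\[
V(z+h)\le|\rho|\sqrt{m/\pi}\,ac+\Xi S^{\frac74}\le\sqrt{m/m_*}\,H_0(h)+\Xi S^{\frac74}.
\]
Young's inequality completes the proof.
\end{proof}

Let $\Omega_N=\{E_1\circ\pi_N\le m,\ |\wt E_{2,N}|\le L\}$. The next result contains the first half of Theorem~\ref{THM:measure}.

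\begin{proposition}\label{PROP:density}
If $m<m_*$, then $\mathbf 1_{\Omega_N}e^{V_N}$ is bounded in $L^p(\mu_0)$ for some $p>1$, and converges in $L^1(\mu_0)$ to $\mathbf 1_{\{E_1\le m,\,|\wt E_2|\le L\}}e^V$. Moreover $0<\mathcal Z_{m,L}<\infty$.
\end{proposition}

\begin{proof}
We use the dual form \cite{BoG} of Talagrand's Gaussian transport inequality \cite{Tal}. For the Gaussian measure with density proportional to $e^{-H_0}$ on the finite-dimensional space $\pi_N\XX$, and for bounded measurable $G$, it states that
\[
\log\E\,e^{G(z)}\le\E\sup_{h\in\pi_N\XX}\big[G(z+h)-H_0(h)\big].
\]
Take $G=pV_N\mathbf 1_{\Omega_N}$ with $p=\theta^{-1}$, where $\theta$ is as in Lemma~\ref{LEM:coercive}. This function is bounded, since $\Omega_N\cap\pi_N\XX$ is a bounded set. If $z+h\in\Omega_N$, the lemma applies with $B=L+|\wt E_{2,N}(z)|$. So the supremum is at most $p\,\Xi$. The expectation of $\Xi$ is bounded uniformly in $N$ by Section~\ref{SEC:gaussian}, and the $L^p$-bound follows.

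The laws of $E_1$ and $\wt E_2$ have no atoms. Hence $\mathbf 1_{\Omega_N}e^{V_N}$ converges in probability, and then in $L^1$ by uniform integrability. Finally, $\mu_0(E_1\le m)>0$. The second series in \eqref{E2series} is independent of $u$, and its law has support $\R$ because $\sum\frac1n=\infty$. Thus $\mathcal Z_{m,L}>0$.
\end{proof}

\subsection{The critical mass}

We now complete the proof of Theorem~\ref{THM:measure}. By monotonicity in $m$, it suffices to show that $\mathcal Z_{m_*,L}=\infty$ when $\rho\ne0$. Let $\ld$ be a large integer.

\smallskip\noindent\textbf{Step 1: a Gaussian field with small low frequencies.} Let $\wt\mu_\ld$ be the Gaussian measure obtained from $\mu_0$ by multiplying the variances of $\xi_n$ and $\zeta_n$ by $\theta_n=\min(1,\jb n^2\ld^{-2})$. It is equivalent to $\mu_0$, and by Stirling's formula
\begin{equation}
\frac{d\mu_0}{d\wt\mu_\ld}\ge\prod_{n\in\mathbb Z}\theta_n\prod_{n\ge1}\theta_n\ge e^{-C\ld}.\label{RN}
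\end{equation}
Let $z=(X,Y)$ have law $\wt\mu_\ld$. Then
\begin{equation}
\E|\ft X(n)|^2\les(\ld+|n|)^{-2},\qquad\E|\ft Y(n)|^2\les(\ld+|n|)^{-1}.\label{smallvar}
\end{equation}
By \eqref{E2series}, $\wt E_2(z)$ has mean $-\nu^{-1}\log\ld+O(1)$ and variance $O(1)$.

\smallskip\noindent\textbf{Step 2: the shift.} For $0\le\kappa\le m_*\ld$ and $\frac\ld2\le\nu\gamma\le2\ld$, let $h=(f,w)$ with
\[
f=\Big(\frac{m_*-\kappa/\ld}{2\pi}\Big)^{\frac12}e^{i\ld x},\qquad w=\frac\nu\rho\sum_{n\ne0}\tau^{|n|}e^{inx},\qquad\tau=\Big(\frac\gamma{1+\gamma}\Big)^{\frac12}.
\]
The function $w$ is the profile of a periodic travelling wave of BO. Since $\sum_{n\ge1}\tau^{2n}=\gamma$ and $\sum_{n\ge1}(n-1)\tau^{2n}=\gamma^2$, we find
\begin{equation}
E_2(h)=m_*(\nu\gamma-\ld)+\kappa,\qquad\frac\rho3\int w^3-H_0(h)\ge m_*\nu^2(\gamma^2-\gamma)-m_*(\ld^2+1).\label{shift}
\end{equation}
Also $\|w\|_{L^2}^2\les\ld$ and $\|w^2\|_{L^2}^2+\|\dx w\|_{L^2}^2\les\ld^3$. By \eqref{smallvar}, the random variables
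\[
\ld\|X\|_{L^2}^2,\quad\ld\ft X(\ld),\quad\int Yw,\quad\frac1\ld\int Yw^2,\quad\frac1\ld\int Y|\dx|w,\quad\int w\,\P_{\ne0}Y^2,\quad\int Y^3
\]
have second moments bounded uniformly in $\ld$ and $\gamma$. The same holds for $\|X\|_{\CC^{3/8}}$ and $\|Y\|_{H^{-1/4}}$. When these two norms are $O(1)$, the pair $(u,v)=z+h$ satisfies $\|u\|_{L^\infty}\les1$ and
\[
\Big|\int v|u|^2\Big|\les\|v\|_{H^{-\frac14}}\|u\|_{H^{\frac14}}\|u\|_{L^\infty}\les\ld^{\frac34}.
\]
Let $\jb{z,h}_0=2\jb\ld^2\Re\int X\cj f+\nu\int Y|\dx|w$. By Chebyshev's inequality, there is a constant $B$, independent of $\ld$ and $\gamma$, and an event $\mathcal G$ with $\wt\mu_\ld(\mathcal G)\ge\frac12$ on which, for all $\kappa$,
\begin{gather}
\ld\|X\|_{L^2}^2+2\ld\Big|\int X\cj f\Big|+\big|\wt E_2(z)+\nu^{-1}\log\ld\big|+\Big|\int Yw\Big|\le B,\label{G1}\\
\Big|V(z+h)-\frac\rho3\int w^3\Big|+|\jb{z,h}_0|\le B\ld.\label{G2}
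\end{gather}
Here and below, the expansions of $V(z+h)$ and $\wt E_2(z+h)$ hold almost surely, by passing to the limit in their truncated versions.

\smallskip\noindent\textbf{Step 3: the constraints.} Choose $\gamma$ so that $m_*(\nu\gamma-\ld)=\nu^{-1}\log\ld-2B$, and let $\kappa\in[B,3B]$. On $\mathcal G$ we have $E_1(X+f)\le m_*$ by \eqref{G1}. Furthermore,
\[
\wt E_2(z+h)=\wt E_2(z)+2\Im\int X\cj{\dx f}+\int Yw+E_2(h),
\]
which differs from $\kappa-2B$ by at most $B$, by \eqref{shift} and \eqref{G1}. So, for each $z\in\mathcal G$, this function of $\kappa$ vanishes somewhere in $[B,3B]$. For large $\ld$ its Lipschitz constant is at most $2$. By Fubini's theorem, there is $\kappa\in[B,3B]$ for which
\[
\mathcal G'=\mathcal G\cap\{|\wt E_2(z+h)|\le L\}
\]
has $\wt\mu_\ld$-measure at least some $c=c(B,L)>0$. By the Cameron-Martin formula, \eqref{RN}, \eqref{shift} and \eqref{G2},
\[
\mathcal Z_{m_*,L}\ge\int_{\mathcal G'}e^{V(z+h)-H_0(h)-\jb{z,h}_0}d\mu_0(z)\ge c\,e^{m_*(\nu^2\gamma^2-\ld^2)-C\ld}\ge c\,e^{2\nu^{-1}\ld\log\ld-C'\ld}.
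\]
Letting $\ld\to\infty$ proves Theorem~\ref{THM:measure}.\qed

\section{Well-posedness}\label{SEC:WP}

\subsection{Uniqueness}\label{SEC:unique}

\begin{proof}[Proof of Theorem~\ref{THM:unique}]
With $Z$, $y_k$ and $\mathcal I$ as in Section~\ref{SEC:multi}, set
\[
\mathcal E=\|\dl u\|_{L^2}^2+\||\dx|^{-\frac12}Z\|_{L^2}^2-\mathcal I+\sum_{k=1}^{k_0}|y_k|^2.
\]
By \eqref{equiv}, \eqref{Zclose}, Lemma~\ref{LEM:low} and Proposition~\ref{PROP:coupling}, we can fix $A$ so large that $\mathcal E\sim D^2$, uniformly in $t$ and $N$. The last two results also give $|\dt\mathcal E|\le\G\ell D^2+e_N$. We integrate and let $N\to\infty$. Since $D$ does not depend on $N$, we obtain for $t\ge t_0$
\[
D(t)^2\le CD(t_0)^2+\int_{t_0}^t\G D^2\log(e+D^{-1})\,dt'.
\]
Let $y(t)$ be the right-hand side plus a number $\eps\in(0,1)$. Then $y\le C_1$ for some $C_1\les1$. The function $x\log(eC_1/x)$ is increasing on $(0,C_1]$, so $\dt y\le\G y\log(eC_1/y)$. Integrating this inequality gives
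\[
\log\frac{eC_1}{y(t)}\ge\theta\log\frac{eC_1}{y(t_0)},\qquad\theta=\exp\Big(-\int_0^T\G\,dt\Big).
\]
Thus $y(t)\les y(t_0)^\theta$, and we let $\eps\to0$. The case $t\le t_0$ is the same.
\end{proof}

\subsection{The invariant flow}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $\mathcal S\subset C(\R;\XX)$ be the set of global admissible solutions, where $C(\R;\XX)$ carries the topology of locally uniform convergence. This set is Borel and invariant under time translations. By Theorem~\ref{THM:unique}, evaluation at $t=0$ is injective on $\mathcal S$. By the Lusin-Souslin theorem, its image $\Sigma$ is Borel, and so is its inverse $\Phi:\Sigma\to\mathcal S$. Translation invariance and uniqueness give (i). Now fix $m<m_*$ and $L>0$.

\smallskip\noindent\textbf{Step 1: stationary approximations.} On $\pi_N\XX$ consider the system
\begin{equation}
i\dt u+\dx^2u=\pi_N(uv+\beta|u|^2u),\qquad\dt v-\nu\mathcal H\dx^2v=\dx\pi_N(|u|^2-\rho v^2).\label{galerkin}
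\end{equation}
It is Hamiltonian and conserves $E_1$, $E_2$ and $H$. Its solutions are global, since the joint level sets of $E_1$ and $E_2$ in $\pi_N\XX$ are bounded. Let $\Phi^{(N)}(z)$ be the solution with data $\pi_Nz$. For large $N$, let $\mu_N$ be the probability measure proportional to $\mathbf 1_{\Omega_N}e^{V_N}\mu_0$, and let $\mathbb P_N=\Phi^{(N)}_*\mu_N$. By Liouville's theorem, every one-time marginal of $\mathbb P_N$ equals $(\pi_N)_*\mu_N$. By Proposition~\ref{PROP:density}, the densities $d\mu_N/d\mu_0$ are bounded in $L^p(\mu_0)$ for some $p>1$, and $\mu_N\to\mu$ in total variation.

By H\"older's inequality and \eqref{sharpQ}, all moments under $\mathbb P_N$ of
\[
\|(u,v)(t)\|_{H^{\frac7{16}}\times H^{-\frac1{16}}}\qquad\text{and}\qquad\|\dt(u,v)(t)\|_{H^{-3}\times H^{-3}}
\]
are bounded uniformly in $t$ and $N$. By interpolation, Kolmogorov's criterion and the compactness of Sobolev embeddings, $(\mathbb P_N)$ is tight on $C(\R;\XX)$.

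\smallskip\noindent\textbf{Step 2: limits are carried by $\mathcal S$.} Let $\mathbb P$ be a subsequential limit. Each of its one-time marginals is $\mu$. By Lemma~\ref{LEM:gauss}, H\"older's inequality and Fubini's theorem, $\mathbb P$-almost every path satisfies \eqref{admnorm} on every compact interval.

Fix $t$, and let $\mathcal R_K\in H^{-3}\times H^{-3}$ be the difference of the two sides of \eqref{SBO}, integrated from $0$ to $t$, with $v^2$ replaced by $(v^K)^2$. This is a continuous function of the path. By \eqref{galerkin} and \eqref{sharpQ}, the $\mathbb P_N$-expectation of $\|\mathcal R_K\|$ is $O(K^{-\frac14}+N^{-1})$ for $N\ge2K$. Hence its $\mathbb P$-expectation is $O(K^{-\frac14})$. On paths satisfying \eqref{admnorm}, $\mathcal R_K$ converges as $K\to\infty$ to the same expression with $v^2$ defined by \eqref{square}. This limit therefore vanishes almost surely. Taking all rational $t$, we conclude that $\mathbb P(\mathcal S)=1$.

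\smallskip\noindent\textbf{Step 3: conclusion.} It follows that $\mu(\Sigma)=1$ and $\mathbb P=\Phi_*\mu$. The marginal of $\mathbb P$ at time $t$ is $\mu$, which proves (ii). As $m<m_*$ and $L$ are arbitrary, $\Sigma$ contains $\mu_0$-almost every datum of mass less than $m_*$.

Since the limit is unique, the whole sequence $\mathbb P_N$ converges to $\Phi_*\mu$. Let $z$ have law $\mu$. Because $\mu_N\to\mu$ in total variation and $\pi_Nz\to z$, the pairs $(z,\Phi^{(N)}(z))$ converge in law to $(z,\Phi(z))$. The triples $(z,\Phi(z),\Phi^{(N)}(z))$ are therefore tight. In every limit law, the second and third components both equal $\Phi$ of the first. Hence the distance between $\Phi^{(N)}(z)$ and $\Phi(z)$ tends to zero in probability, which is (iii).
\end{proof}

\subsection{The energy space}

\begin{proof}[Proof of Theorem~\ref{THM:energy}]
Let $\mathcal Y=H^1\times H^{\frac12}_0$. On bounded subsets of $\mathcal Y$, Bernstein's inequality bounds the supremum in \eqref{Gamma} and gives $\|v-v^N\|_{L^p}\les N^{-\frac1p}$ for $2\le p<\infty$. By H\"older's inequality, the functions in the series in \eqref{Gamma} then decay like a power of $N$ in every $L^p$ with $p<\infty$, and hence in $\CC^{-\eps}$. So $\G_\eps$ is bounded on bounded subsets of $\mathcal Y$. A solution in $L^\infty_t\mathcal Y$ is continuous in $\XX$, by the equation and interpolation. It is therefore admissible, and uniqueness follows from Theorem~\ref{THM:unique}.

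Let $z_0\in\mathcal Y$ have mass less than $m_*$. We apply Lemma~\ref{LEM:coercive} with $z=0$ and with $h$ the solution of \eqref{galerkin} with data $\pi_Nz_0$. It gives
\[
(1-\theta)H_0\le H+E_1+C(E_2).
\]
These solutions are thus bounded in $\mathcal Y$, uniformly in $t$ and $N$. By compactness, a subsequence converges in $C(\R;H^{\frac34}\times H^{\frac14})$ to a solution $z\in L^\infty(\R;\mathcal Y)$ of \eqref{SBO}. The functionals $E_1$, $E_2$ and $V$ are continuous on $H^{\frac34}\times H^{\frac14}$, and $H_0$ is weakly lower semicontinuous on $\mathcal Y$. Hence $z$ conserves $E_1$ and $E_2$, and $H(z(t))\le H(z_0)$. Repeating the construction from $z(t)$ and using uniqueness gives the reverse inequality.

Consequently $H_0(z(t))=H(z_0)+E_1(z_0)+V(z(t))$ is continuous in $t$. Since $z$ is weakly continuous in $\mathcal Y$, we obtain $z\in C(\R;\mathcal Y)$. Finally, suppose that a sequence of data converges to $z_0$ in $\mathcal Y$. The corresponding solutions are uniformly bounded in $\mathcal Y$. By Theorem~\ref{THM:unique} and interpolation, they converge to $z$ in $C([-T,T];H^{\frac34}\times H^{\frac14})$. By the last identity, their values of $H_0$ converge uniformly on $[-T,T]$. Hence they converge in $C([-T,T];\mathcal Y)$.
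\end{proof}

\end{document}
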